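\documentclass[twocolumn,pra,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\RE}{\mathrm{Re}\,}
\newcommand{\IM}{\mathrm{Im}\,}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\statement}[2]{\par\smallskip\noindent\textbf{Statement #1.} {\itshape #2}\par\smallskip}

\begin{document}

\title{Perfectly absorbed and emitted nonlinear currents without tuning of the complex potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is known that a localized complex potential placed in a defocusing Kerr medium can absorb a nonlinear wave without reflection. The available examples are exact solutions for special potentials, numerical solutions, and solutions continued from a spectral singularity (SS) by tuning the potential together with the wave amplitude. Here we prove that neither tuning nor a SS is needed. Every bounded absorbing potential that decays faster than exponentially, whatever its shape, strength, and real part, supports uncountably many perfectly absorbed currents at every positive chemical potential. The two incident waves may have different wavenumbers, and an example shows that this freedom is necessary. Equal wavenumbers are achieved at every background amplitude if the absorber is even, and at all large amplitudes for any gain-and-loss distribution with net loss. We also prove that every SS of a finitely supported potential, including a SS with unequal amplitudes at the infinities, can be continued to the nonlinear regime by a spatially confined deformation given by a convergent series. Complex conjugation gives the same results for emitted currents.
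\end{abstract}

\maketitle

\section{Introduction}

A localized complex potential in the linear Schr\"odinger equation acts as a coherent perfect absorber, or as a laser, when its continuous spectrum contains a spectral singularity (SS)~\cite{Most09,Stone}. This is an exceptional situation, since a complex equation has to be satisfied by one real wavenumber. The notion of a SS has been extended to nonlinear layers in a linear environment~\cite{Most13} and to linear potentials in a nonlinear medium~\cite{ZK16}. Perfect absorption of the latter kind, which is our subject, has been observed in a Bose--Einstein condensate~\cite{Mullers}.

The theory of such currents has been built mostly on particular potentials. Exact solutions are available for point-like losses~\cite{BKPO,SD,KD,ZK20delta}, for a $\mathrm{sech}^2$-shaped loss~\cite{ZKBO}, and for potentials that carry constant-amplitude waves~\cite{ZK20}. Even and odd currents were computed numerically for a smooth absorber in Ref.~\cite{ZKBO}. Recently, solutions that connect equal or different plane waves across a parity-time-symmetric Wadati potential were studied asymptotically and numerically~\cite{CSH}. Existence results for whole classes of obstacles are known when the potential is real (see, e.g., Ref.~\cite{measure}), but then the flux is conserved and nothing is absorbed.

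The closest work is that of Zezyulin and Konotop~\cite{ZK21}, who required the same wavenumber at both infinities. They continued a SS-solution with equal amplitudes at the infinities to the nonlinear regime by an amplitude-dependent deformation of the potential. For unequal amplitudes their deformation spreads over a region that grows without bound in the linear limit. For the rectangular potential they obtained a shape-preserving continuation as a formal series, and they found numerically currents of a second type, which have no linear limit. To our knowledge, it has remained open which potentials support a perfectly absorbed current at all.

This article has two goals. The first is to complete the theory of the continuation. We show that every SS of a finitely supported potential can be continued by a confined deformation, and that the resulting series, in particular those of Ref.~\cite{ZK21}, converge. The second and main goal is to dispense with both the SS and the deformation. We prove that \emph{every} rapidly decaying absorbing potential is a perfect absorber at \emph{every} positive chemical potential. The mechanism has no linear analog. In a defocusing medium, the solutions that approach a subsonic plane wave separate oscillating solutions from unbounded ones, so a continuous family cannot pass from the former to the latter without meeting them. The difficulty is to arrange this at both infinities at once, with both fluxes directed inwards.

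The article is organized as follows. Section~\ref{sec:model} introduces the model and the notation. The continuation from the linear limit is constructed in Sec.~\ref{sec:cont}. The main result, Statement~2, is proved in Sec.~\ref{sec:main}. In Sec.~\ref{sec:bal} we examine when the two incident waves can be given the same wavenumber. Section~\ref{sec:concl} concludes.

\section{The model}
\label{sec:model}

\subsection{Boundary conditions and balance relations}

We study the defocusing nonlinear Schr\"odinger equation $i\Phi_t=-\Phi_{xx}+U(x)\Phi+|\Phi|^2\Phi$. The potential $U=V+iW$, with real $V$ and $W$, is always assumed bounded and measurable. Stationary solutions $\Phi=e^{-i\mu t}\phi(x)$ with chemical potential $\mu>0$ obey
\begin{equation}
\label{stat}
-\phi''+U(x)\phi+|\phi|^2\phi=\mu\phi ,
\end{equation}
where $\phi'$ is locally Lipschitz and the equation holds almost everywhere. We call $U$ \emph{absorbing} if $W\le0$, with $W<0$ on a set of positive measure. We call it \emph{rapidly decaying} if
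\begin{equation}
\label{decay}
\int_{-\infty}^{\infty}e^{\beta|x|}|U(x)|\,dx<\infty\quad\mbox{for all }\beta>0 .
\end{equation}
Finitely supported and Gaussian potentials have this property.

The boundary conditions are
\begin{equation}
\label{bc}
\lim_{x\to\pm\infty}\phi(x)e^{-ik_\pm|x|}=\rho_\pm e^{i\varphi_\pm},\quad \rho_\pm^2+k_\pm^2=\mu ,
\end{equation}
with $\rho_\pm>0$ and real $k_\pm$, $\varphi_\pm$. A solution is a \emph{perfectly absorbed current} if both $k_\pm$ are negative, and a \emph{perfectly emitted current} if both are positive. It is \emph{balanced} if $k_-=k_+=:k_0$, and hence $\rho_-=\rho_+=:\rho$. Balanced currents are exactly those considered in Ref.~\cite{ZK21}. A current is \emph{subsonic} if
\begin{equation}
\label{subsonic}
2k_\pm^2\le\rho_\pm^2 ,
\end{equation}
where the sonic case of equality is included. The substitution $(\phi,U)\to(\phi^*,U^*)$ interchanges absorption and emission, so it suffices to discuss absorption.

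We introduce the density, the flux, and the quantity $E$:
\begin{equation}
n=|\phi|^2,\quad J=\IM(\phi^*\phi'),\quad E=|\phi'|^2+\mu n-\frac{n^2}{2}.
\end{equation}
Equation~(\ref{stat}) gives
\begin{gather}
\label{balance}
J'=Wn,\qquad E'=2\,\RE(U\phi\,\phi'^*),\\
\label{nxx}
n''=2|\phi'|^2+2(V+n-\mu)n .
\end{gather}
If $\phi$ is bounded, so are $\phi''$ and $\phi'$. The function $\phi e^{-ik_\pm|x|}$ in (\ref{bc}) therefore has a bounded second derivative near $\pm\infty$, and its first derivative tends to zero. In particular, $J$ tends to $J_\pm=\pm k_\pm\rho_\pm^2$.

Fix a number $n_*\ge\mu$ such that $n_*\ge\mu-V(x)$ for all $x$. By (\ref{nxx}), $n''\ge2(n-n_*)n$. If $n>n_*$ and $n'\ge0$ at some point, then $n$ is increasing and strictly convex to the right of that point, and it cannot remain bounded. The same holds to the left if $n'\le0$. Thus every solution bounded on the whole axis satisfies
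\begin{equation}
\label{apriori}
n(x)\le n_* .
\end{equation}

\subsection{Solutions in the uniform medium}
\label{sec:free}

Solutions of (\ref{stat}) with $U\equiv0$ will be called \emph{free} and denoted by $\psi$. Their phase portrait is well known~\cite{Hakim,LP}; we recall it in the form needed below. Now $J$ and $E$ are constant, and
\begin{gather}
\label{P}
n'^2=P(n):=2n^3-4\mu n^2+4En-4J^2,\\
\label{P2}
n''=3n^2-4\mu n+2E .
\end{gather}
For $E\le2\mu^2/3$ the largest critical point of $P$ is
\begin{equation}
\label{N}
N=\tfrac13\big(2\mu+\sqrt{4\mu^2-6E}\big).
\end{equation}
We call a free solution \emph{trapped} if
\begin{equation}
\label{trapped}
E<2\mu^2/3,\qquad P(N)<0,\qquad n<N .
\end{equation}
Since $P(n)\ge0$, its density never reaches $N$. Hence (\ref{trapped}) holds at all $x$ if it holds at one point, and $n\le\mu$ by (\ref{apriori}). Conditions (\ref{trapped}) are open with respect to the Cauchy data and $\mu$.

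\emph{A free solution that is bounded as $x\to\infty$ and is not trapped satisfies (\ref{bc}) and (\ref{subsonic}) at $+\infty$, and it has $\rho_+^2=N$ and $E\ge\mu^2/2$.} The same is true at $-\infty$.

Indeed, $E>2\mu^2/3$ is impossible, because then (\ref{P2}) bounds $n''$ from below by a positive constant. If $P(N)>0$, or if $P(N)<0$ and $n>N$, then the range accessible to $n$ contains only one zero of $P$, and this zero is simple. After at most one turning point, $n$ then grows without bound. If $P(N)<0$ and $n<N$, then $P$ is not monotone, so $E<2\mu^2/3$ and the solution is trapped. The only remaining case is $P(N)=0$. Comparing coefficients, we find
\begin{equation}
P(n)=2(n-N)^2(n-N+D^2),\quad J^2=N^2(\mu-N),
\end{equation}
where $D^2=3N-2\mu\ge0$. Thus $n-N$ is either zero or, up to a translation, one of the functions
\begin{equation*}
-\frac{D^2}{\cosh^2(Dx/\sqrt2)},\quad \frac{D^2}{\sinh^2(Dx/\sqrt2)},\quad \frac{2}{x^2},
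\end{equation*}
the last one for $D=0$. All of them decay and are integrable at infinity. The phase of $\psi$, whose derivative is $J/n$, therefore equals $k_+x+\varphi_++o(1)$ with $k_+=J/N$, so that $k_+^2=\mu-N$. Finally, $2\mu/3\le N\le\mu$ gives (\ref{subsonic}) and $E=2\mu N-3N^2/2\ge\mu^2/2$.

\section{Continuation of an arbitrary spectral singularity}
\label{sec:cont}

\subsection{Bifurcation from the linear limit}

Let $U_0$ vanish for $|x|>a$ and have a SS at a real $k_0\ne0$. This means that $-\phi_0''+U_0\phi_0=k_0^2\phi_0$ has a nontrivial solution proportional to $e^{ik_0|x|}$ on each of the half-axes $\pm x\ge a$. Both values $\phi_0(\pm a)$ are nonzero, and we set $|\phi_0(-a)|=1$. The amplitude $|\phi_0(a)|$ is arbitrary, and $\phi_0$ may have zeros. We choose two bounded functions $u_{1,2}$ that vanish for $|x|>a$ and define
\begin{gather}
m_j=\int_{-a}^{a}u_j\phi_0^2\,dx,\\
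\label{Lambda}
\Lambda=\int_{-a}^{a}(1-|\phi_0|^2)\phi_0^2\,dx+\frac{i\phi_0^2(a)}{2k_0}\big[1-|\phi_0(a)|^2\big].
\end{gather}

\statement{1}{Let $\IM(m_1^*m_2)\ne0$. There are real functions $\alpha_{1,2}(\sigma)$, analytic near $\sigma=0$, such that for small $\rho>0$ the potential
\begin{equation}
U_\rho=U_0+\alpha_1(\rho^2)u_1+\alpha_2(\rho^2)u_2
\end{equation}
supports a current $\phi_\rho$ with $\rho_-=\rho$, $k_-=k_0$, and $k_+=k_0+O(\rho^2)$. On $[-a,a]$ the ratio $\phi_\rho/\rho$ is a uniformly convergent series in $\rho^2$ with leading term $\phi_0$, and
\begin{equation}
\label{first}
m_1\alpha_1+m_2\alpha_2=\Lambda\rho^2+O(\rho^4).
\end{equation}}

To prove this, we match the interior solution to exact exterior ones and use the implicit function theorem. (A related approach to the bifurcation of bound states from resonances of real potentials can be found in Ref.~\cite{TW}.) Put $\phi=\rho\chi$, $\sigma=\rho^2$, and $\mu=k_0^2+\sigma$. Then
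\begin{equation}
\label{chi}
\chi''=\big[U_0+\alpha_1u_1+\alpha_2u_2-k_0^2-\sigma(1-|\chi|^2)\big]\chi .
\end{equation}
We take the solution that coincides with $\phi_0$ for $x\le-a$. The right-hand side of (\ref{chi}) is polynomial in $\RE\chi$, $\IM\chi$, and the parameters $(\alpha_1,\alpha_2,\sigma)$. For small parameters $\chi$ therefore exists on $[-a,a]$ and depends on them real-analytically, as an element of $C^1[-a,a]$. It continues to $x>a$ as a plane wave with the wavenumber
\begin{equation}
k_+=k_0\sqrt{1+\sigma\big[1-|\chi(a)|^2\big]/k_0^2}
\end{equation}
if and only if the mismatch $\Delta=\chi'(a)-ik_+\chi(a)$ vanishes.

At zero parameters $\Delta=0$. We linearize (\ref{chi}) there, multiply by $\phi_0$, and integrate over $[-a,a]$. The variation $d\chi$ has zero Cauchy data at $-a$, and $\phi_0'(a)=ik_0\phi_0(a)$. Hence
\begin{multline}
\label{wr}
\phi_0(a)\big[d\chi'(a)-ik_0\,d\chi(a)\big]=m_1d\alpha_1+m_2d\alpha_2\\
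-d\sigma\int_{-a}^a(1-|\phi_0|^2)\phi_0^2\,dx .
\end{multline}
Together with $dk_+=[1-|\phi_0(a)|^2]\,d\sigma/(2k_0)$, this gives
\begin{equation}
\phi_0(a)\,d\Delta=m_1d\alpha_1+m_2d\alpha_2-\Lambda\,d\sigma .
\end{equation}
By assumption, $m_1$ and $m_2$ are linearly independent over the real numbers. The analytic implicit function theorem provides a unique small solution $\alpha_{1,2}(\sigma)$ of $\Delta=0$, and Statement~1 follows.

\subsection{Deformations preserving the gain and loss or the shape}

\emph{Every SS of a finitely supported potential admits a continuation with a fixed gain-and-loss distribution.} Indeed, take the real functions $u_1=\RE\phi_0^2$ and $u_2=\IM\phi_0^2$ on $[-a,a]$. Then $\IM(m_1^*m_2)$ is their Gram determinant. It is positive, because the phase of $\phi_0$ has derivative $k_0\neq0$ at $x=a$ and so is not constant nearby. Thus the equal-amplitude condition of Ref.~\cite{ZK21}, which is necessary for balanced currents, disappears once the two wavenumbers may differ by $O(\rho^2)$.

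To preserve the shape of a potential $U_0=\zeta_0u(x)$, we take $u_1=u$ and $u_2=iu$. Then $U_\rho=\zeta_\rho u$, and the only condition is $\int u\phi_0^2\,dx\ne0$. If $u$ is even, then $\phi_0$ is even or odd, and $\phi_\rho$ has the same parity. To see this, replace $\Delta$ by $\chi'(0)$ or by $\chi(0)$, respectively. The calculation (\ref{wr}), performed on $[-a,0]$, produces $m_j/2$ in place of $m_j$. It yields a branch of definite parity, which by uniqueness is the branch found above. These currents are balanced.

For the rectangular potential, $u=1$ on $[-1,1]$, the condition always holds. Let $\kappa^2=k_0^2-\zeta_0$. Inside the slab $\phi_0'^2+\kappa^2\phi_0^2$ is constant and equals $-\zeta_0\phi_0^2(1)$. On the other hand, the integral of $\phi_0'^2-\kappa^2\phi_0^2=(\phi_0\phi_0')'$ over $[0,1]$ equals $ik_0\phi_0^2(1)$. Subtracting, we obtain
\begin{equation}
2\kappa^2\int_0^1\phi_0^2\,dx=-(\zeta_0+ik_0)\phi_0^2(1).
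\end{equation}
The right-hand side is nonzero, because $\IM\zeta_0$ has the sign of $k_0$ by the flux balance. The formal expansions of Ref.~\cite{ZK21} therefore converge at small $\rho$ for every SS of the slab, and (\ref{first}) reduces to the first correction calculated there.

\section{Essentially nonlinear currents in an arbitrary absorbing potential}
\label{sec:main}

From now on the potential is fixed, and it is not assumed to have a SS.

\statement{2}{Let $U$ be absorbing and rapidly decaying. For every $\mu>0$, Eq.~(\ref{stat}) has uncountably many subsonic perfectly absorbed currents, no two of which differ only by a constant phase factor.}

These currents are essentially nonlinear: by (\ref{subsonic}), their wavenumbers vanish together with their amplitudes, so they cannot converge to a SS-solution.

The proof is a two-parameter topological shooting argument; see Ref.~\cite{HM} for this method. The idea of locating bounded modes of a defocusing equation by discarding unbounded solutions was used for real potentials in Ref.~\cite{AZ}. The step specific to the present problem is to take as one of the shooting parameters \emph{the position at which the flux nearly vanishes}. This forces both asymptotic fluxes to point inwards.

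\subsection{Asymptotic behavior of solutions}
\label{sec:asym}

To avoid blow-up, we replace $|\phi|^2\phi$ by $\min(|\phi|^2,n_*+2)\,\phi$, both in (\ref{stat}) and in the free equation. In terms of $Y=(\phi,\phi')\in\mathbb{C}^2$ we obtain two first-order systems. Their right-hand sides vanish at $Y=0$, have a common global Lipschitz constant $L$, and differ by at most $|U(x)||Y|$. All their solutions are global, and we identify a solution with $Y(0)\in\mathbb{C}^2$. The truncation affects neither the trapped solutions nor the convexity argument that led to (\ref{apriori}).

We first assign to each solution its free asymptotes, by a standard construction. Let $Y$ solve either system, and let $X_b$ solve the other one with $X_b(b)=Y(b)$. Gronwall's inequality gives, for $b\le b'$,
\begin{equation*}
|X_b(b)-X_{b'}(b)|\le\int_b^{b'}e^{L(y-b)}|U(y)||Y(y)|\,dy .
\end{equation*}
We propagate this bound to $x\le b$ and use $|Y(y)|\le e^{L(y-x)}|Y(x)|$:
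\begin{equation}
\label{cauchy}
|X_b(x)-X_{b'}(x)|\le|Y(x)|\int_b^{b'}e^{2L(y-x)}|U(y)|\,dy .
\end{equation}
By (\ref{decay}), $X_b$ converges as $b\to\infty$, uniformly for bounded $Y(0)$. Setting $b=x$ and $b'\to\infty$ shows that the limit approaches $Y$ faster than any exponential as $x\to\infty$. Two different solutions of the same system cannot approach each other faster than $e^{-Lx}$. Hence the two maps just constructed, one in each direction between the systems, are continuous and mutually inverse. The same reasoning applies at $-\infty$.

Thus each solution $\phi$ has free asymptotes $\psi^\pm$, and the maps $\phi\mapsto\psi^\pm$ are homeomorphisms of $\mathbb{C}^2$. The Cauchy data $Y^\pm$ of the asymptotes satisfy
\begin{equation}
\label{close}
|Y(x)-Y^\pm(x)|\le\omega_\pm(x)\,|Y^\pm(x)| ,
\end{equation}
where $\omega_\pm$ do not depend on the solution and decay faster than exponentially as $x\to\pm\infty$. The limits $J_\pm$ of the flux are the fluxes of $\psi^\pm$, so they are continuous functions on $\mathbb{C}^2$.

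\subsection{Trapped and unbounded solutions}
\label{sec:sets}

Let $\cI_\pm$ be the set of solutions whose asymptote $\psi^\pm$ is trapped. Let $\cO_\pm$ be the set of solutions for which $n>n_*$ and $\pm n'>0$ at some point. All four sets are open. Elements of $\cO_\pm$ are unbounded as $x\to\pm\infty$, so $\cO_\pm$ and $\cI_\pm$ are disjoint. A solution with $n>n_*$ somewhere belongs to $\cO_-\cup\cO_+$. The continuous functions
\begin{equation}
\label{g}
g_\pm(\phi)=\dist(\phi,\mathbb{C}^2\setminus\cO_\pm)-\dist(\phi,\mathbb{C}^2\setminus\cI_\pm)
\end{equation}
are positive on $\cO_\pm$, negative on $\cI_\pm$, and zero elsewhere. We denote by $\cZ$ the set of their common zeros. Three properties will be needed.

(i) \emph{Every $\phi\in\cZ$ solves the original equation (\ref{stat}) and satisfies (\ref{bc}) and (\ref{subsonic}).} Indeed, $n\le n_*$ everywhere. Near $\pm\infty$, the asymptote $\psi^\pm$ is then a bounded solution of the untruncated free equation. It is not trapped, so Sec.~\ref{sec:free} applies.

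(ii) \emph{There is $\eta>0$ such that $\phi\in\cI_-\cap\cI_+$ whenever $|Y(x_0)|\le\eta$ at some point $x_0$.} As long as $n\le\mu$, we have
\begin{equation}
\label{Elow}
E\ge|\phi'|^2+\mu n/2\ge\sqrt{2\mu}\,|\phi\phi'| ,
\end{equation}
and so $|E'|\le\sqrt{2/\mu}\,|U|E$ by (\ref{balance}). Choose $\eta$ such that
\begin{equation*}
(1+\mu)\eta^2\exp\Big(\sqrt{2/\mu}\int_{-\infty}^\infty|U|\,dx\Big)\le\frac{\mu^2}{4}.
\end{equation*}
Then $n(x_0)<\mu$, and the bounds $E\le\mu^2/4$ and $n\le\mu/2$ extend from $x_0$ to the whole axis. The asymptotes are bounded at the respective infinities and have $E<\mu^2/2$. By Sec.~\ref{sec:free} they are trapped.

(iii) Place the origin so that $W<0$ on a set of positive measure in each half-axis. \emph{There is $c>0$ such that for all $\phi\in\cZ$}
\begin{equation}
\label{c}
J_-\ge J(0)+c,\qquad J_+\le J(0)-c .
\end{equation}
Indeed, the bound $n\le n_*$ and Eq.~(\ref{stat}) give uniform bounds on $\phi''$ and $\phi'$, so the closed set $\cZ$ is compact. By (ii) it does not contain the zero solution. Zeros of a nontrivial solution are isolated. Hence the integrals of $|W|n$ over the two half-axes are positive and continuous on $\cZ$. They have a positive lower bound there, and (\ref{c}) follows from (\ref{balance}).

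By (i), the set
\begin{equation}
\cZ_{\rm abs}=\{\phi\in\cZ:\ J_->0>J_+\}
\end{equation}
consists of subsonic perfectly absorbed currents. \emph{Suppose, contrary to Statement~2, that $\cZ_{\rm abs}$ is covered by at most countably many circles $\{e^{i\theta}\phi_m\}$.} This includes the possibility that it is empty.

\subsection{A two-parameter family of solutions}

Choose a small $\epsilon>0$ that differs from the fluxes $|J_\pm|$ of all $\phi_m$ and satisfies $2\epsilon<c$ and $2\sqrt\epsilon\le\eta$. The modulus $R$ of a free solution with flux $\epsilon$ obeys
\begin{equation}
R'^2+G(R)=E,\qquad G(R)=\frac{\epsilon^2}{R^2}+\mu R^2-\frac{R^4}{2},
\end{equation}
as long as $R^2\le n_*+2$. The critical points of $G$ are the roots of $R^4(\mu-R^2)=\epsilon^2$. For small $\epsilon$ there are two positive ones: a minimum, followed by a maximum at $r_\epsilon<\sqrt\mu$. As $\epsilon\to0$, we have $G(r_\epsilon)\to\mu^2/2$ and $G(\sqrt\epsilon)\to0$. We may therefore assume that $G(r)<G(r_\epsilon)$ for all $r\ge\sqrt\epsilon$ other than $r_\epsilon$.

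Put $r_1=\sqrt{n_*+1}$. For $\sqrt\epsilon\le r\le r_1$ define the continuous function
\begin{equation}
h(r)=\frac{i\epsilon}{r}+\begin{cases}0&\mbox{if } r\le r_\epsilon,\\[1mm]
\sqrt{G(r_\epsilon)-G(r)}&\mbox{if } r\ge r_\epsilon ,\end{cases}
\end{equation}
and let $\psi_r$ be the free solution with $\psi_r(0)=r$ and $\psi_r'(0)=h(r)$. Its flux is $\epsilon$, and $|\psi_r(x)|\le r_1$ for $x\le0$. Indeed, for $r<r_\epsilon$ its modulus cannot reach $r_\epsilon$. For $r\ge r_\epsilon$ the modulus tends monotonically to $r_\epsilon$ as $x\to-\infty$.

Next take a large length $\ell$. Let $\phi_r^-$ be the solution whose asymptote at $-\infty$ is $\psi_r(x+\ell)$, and let $\phi_r^+$ be the solution whose asymptote at $+\infty$ is $\psi_r(\ell-x)$. The Cauchy data of $\phi_r^\pm$ at $x=\pm\ell$ have the form $(r,\mp h(r))+e_\pm(r)$. The errors $e_\pm$ are continuous in $r$, and by (\ref{close}) they tend to zero uniformly as $\ell\to\infty$. (For a finitely supported potential they vanish at large $\ell$.)

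On the rectangle $-1\le\tau\le1$, $\sqrt\epsilon\le r\le r_1$ we define $Q(\tau,r)$ as the solution with the following data at the \emph{moving} point $x=\tau\ell$:
\begin{equation}
\label{Q}
Y(\tau\ell)=\big(r,-\tau h(r)\big)+|\tau|\,e_\pm(r)\quad\mbox{for }\pm\tau\ge0 .
\end{equation}
The map $Q$ is continuous, and $Q(\pm1,r)=\phi_r^\pm$. For $\ell$ large enough it has the following properties.

(a) On the side $r=\sqrt\epsilon$ both $g_\pm$ are negative. This follows from (ii), since $|Y(\tau\ell)|\le2\sqrt\epsilon$.

(b) On the side $r=r_1$ at least one of $g_\pm$ is positive, since $n(\tau\ell)>n_*$.

(c) On the side $\tau=\pm1$ we have $g_\pm\le0$, since $\phi_r^\pm$ is bounded as $x\to\pm\infty$. Moreover, $J_\pm=\mp\epsilon$ there.

(d) Everywhere $|J(\tau\ell)+\tau\epsilon|\le|\tau|\epsilon/2$. Indeed, the first term in (\ref{Q}) carries the flux $-\tau\epsilon$, and the correction is of the order of $|\tau||e_\pm|$.

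We now observe that \emph{if $Q(\tau,r)\in\cZ$, then $Q(\tau,r)\in\cZ_{\rm abs}$.} The flux is nonincreasing because $W\le0$. For $\tau<0$, property (d) and (\ref{c}) give
\begin{equation}
J_-\ge J(\tau\ell)>0,\qquad J_+\le J(\tau\ell)-c<0 .
\end{equation}
The case $\tau>0$ is symmetric. For $\tau=0$ we have $J(0)=0$, and (\ref{c}) applies directly.

Together with (c) and the choice of $\epsilon$, this excludes points of $\cZ$ from the sides $\tau=\pm1$. By (a) and (b), there are none on the other two sides either.

\subsection{Winding number}

The function $g=g_-+ig_+$ thus does not vanish on the image of the boundary of the rectangle. We follow a continuous branch of $\arg g(Q)$ once around this boundary, starting from the corner $(-1,\sqrt\epsilon)$.

Along $r=\sqrt\epsilon$ the argument stays in $(-\pi,-\pi/2)$ by (a). Along $\tau=1$ it stays in $[-\pi,0]$ by (c), and it ends in $(-\pi/2,0]$ by (b). Along $r=r_1$ the value of $g$ avoids the closed third quadrant, so the argument stays in $(-\pi/2,\pi)$. It ends in $[\pi/2,\pi)$ by (c). Along $\tau=-1$ it stays in $[\pi/2,3\pi/2]$ by (c), and it ends in $(\pi,3\pi/2)$ by (a). The total increment is therefore $2\pi$.

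Any continuous map $\tilde Q$ that is uniformly close enough to $Q$ has the same winding number, so its image meets $\cZ$. The set $\cZ\setminus\cZ_{\rm abs}$ is closed and disjoint from the compact image of $Q$. Hence the image of every $\tilde Q$ close enough to $Q$ meets $\cZ_{\rm abs}$.

Now let $Q_1$ be a smooth approximation of $Q$. The points $e^{i\theta}\phi_m-Q_1(\tau,r)$ form a countable union of smooth images of three-dimensional sets. This union has measure zero in $\mathbb{C}^2=\mathbb{R}^4$, so there are arbitrarily small vectors $z$ outside it. The image of $\tilde Q=Q_1+z$ then misses all the circles $\{e^{i\theta}\phi_m\}$, and hence misses $\cZ_{\rm abs}$. This contradiction proves Statement~2.

\section{Currents with equal background amplitudes}
\label{sec:bal}

Statement~2 does not control the difference between $k_-$ and $k_+$. We now give two general situations in which balanced currents exist, and then show that they need not exist in general.

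\subsection{Even potentials}

\statement{3}{Let $U$ be even, absorbing, and rapidly decaying. For every $\rho>0$ there exist an even and an odd balanced perfectly absorbed current with background amplitude $\rho$. Their wavenumbers lie in the interval $-\rho/\sqrt2\le k_0<0$.}

Consider the solutions with $Y(0)=(s,0)$ in the even case and $Y(0)=(0,s)$ in the odd case, on the rectangle
\begin{equation}
\rho^2\le\mu\le3\rho^2/2,\qquad 0\le s\le S .
\end{equation}
We use one value of $n_*$ for all these $\mu$. The estimates of Sec.~\ref{sec:asym} are then uniform in $\mu$, so $\cO_+$ and $\cI_+$ define disjoint, relatively open subsets of the rectangle. The side $s=0$ lies in $\cI_+$. Solutions with $n\le n_*$ have uniformly bounded Cauchy data. For large $S$ the side $s=S$ therefore lies in $\cO_-\cup\cO_+$, and hence, by parity, in $\cO_+$. We define $g_+$ as in (\ref{g}), with complements and distances taken in the rectangle. It is negative at $s=0$ and positive at $s=S$.

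By parity and property (i), each zero of $g_+$ is a solution of (\ref{stat}), (\ref{bc}), and (\ref{subsonic}) with $k_-=k_+$. On the closed set of these zeros, the limit of $E$ at $+\infty$ is continuous, by (\ref{balance}) and dominated convergence. By (\ref{N}), so is the ratio $\nu=\rho_+^2/\mu\in[2/3,1]$. The Tietze theorem extends $\nu$ to a continuous function on the rectangle with values in $[2/3,1]$. The function $\mu\nu-\rho^2$ is then nonpositive at $\mu=\rho^2$ and nonnegative at $\mu=3\rho^2/2$.

The Poincar\'e--Miranda theorem~\cite{Kulpa} states that two continuous functions on a rectangle have a common zero if the first is nonpositive on one side and nonnegative on the opposite side, and the second has this property for the other pair of sides. At a common zero of $g_+$ and $\mu\nu-\rho^2$ we have $\rho_\pm=\rho$. Since $J(0)=0$, Eq.~(\ref{balance}) gives $k_0\rho^2=\int_0^\infty Wn\,dx<0$. This proves Statement~3.

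Even and odd currents of this kind were found numerically for two particular absorbers in Refs.~\cite{ZKBO,ZK21}. Statement~3 establishes their existence for all shapes, strengths, and amplitudes.

\subsection{Large background amplitudes}

At high density we need neither symmetry, nor a definite sign of $W$, nor condition (\ref{decay}).

\statement{4}{Let $(1+|x|)U(x)$ be integrable. For all sufficiently large $\rho$, Eqs.~(\ref{stat}) and (\ref{bc}) have a balanced solution with background amplitude $\rho$, for which $|\phi|/\rho=1+O(\rho^{-2})$ uniformly and
\begin{equation}
\label{klarge}
k_0=\frac12\int_{-\infty}^\infty W\,dx+O(\rho^{-2}).
\end{equation}
It is perfectly absorbed if the integral is negative, and perfectly emitted if it is positive.}

We work with real continuous functions $v$ in the ball $\|v\|\le1/2$, where $\|v\|=\sup|v|+\int|v|\,dx$. Put
\begin{equation*}
A_-=\int_{-\infty}^xW(1+v)^2dy,\quad A_+=\int_x^\infty W(1+v)^2dy .
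\end{equation*}
We set $k_0=(A_-+A_+)/2$, which does not depend on $x$, take $\mu=\rho^2+k_0^2$, and look for a solution
\begin{equation}
\phi=\rho(1+v)e^{i\theta},\qquad \theta'=\frac{A_--A_+}{2(1+v)^2}.
\end{equation}
The relation $J'=Wn$ holds by construction, and the remaining real part of (\ref{stat}) becomes
\begin{gather}
\label{v}
(-\partial_x^2+2\rho^2)v=-\rho^2(3v^2+v^3)-M(v),\\
M(v)=(1+v)\Big[V+\frac{k_0^2-A_-A_+}{(1+v)^4}-k_0^2\Big].\nonumber
\end{gather}
The product of $\int_{-\infty}^x|W|\,dy$ and $\int_x^\infty|W|\,dy$ is bounded and integrable, because $(1+|x|)W$ is integrable. Hence both the norm of $M(v)$ and its Lipschitz constant on the ball are bounded by a constant $C$ independent of $\rho$.

The inverse of $-\partial_x^2+2\rho^2$ is the convolution with a positive kernel of total mass $1/(2\rho^2)$. Applying it to (\ref{v}), we obtain a fixed-point problem. On the ball of radius $\delta=C/\rho^2$, the resulting map has norm at most $(3\delta^2+\delta^3+\delta)/2$ and Lipschitz constant at most $(7\delta+3\delta^2)/2$. For large $\rho$ it is a contraction of this ball into itself.

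The fixed point $v$ is integrable and has a bounded derivative, so it vanishes at infinity. The functions $\theta'\mp k_0$ are integrable near $\pm\infty$, because $v$ and $A_\pm$ are. Thus (\ref{bc}) holds, and $\|v\|\le\delta$ gives (\ref{klarge}). This proves Statement~4. For the slab of height $\zeta$ on $[-1,1]$ it gives $k_0\to\IM\zeta$, as observed in Ref.~\cite{ZK21}.

\subsection{An absorber without balanced currents}

\statement{5}{Fix $\mu>0$. Let $U=-i$ on $(-2,-1)$, $U=B$ on $(-1,1)$, and $U=0$ elsewhere. If the real constant $B$ is large enough, there is no balanced current with chemical potential $\mu$.}

Suppose that such a current exists. Since $V\ge0$, we have $n\le\mu$ by (\ref{apriori}). By (\ref{Elow}), the ratio $E/|Y|^2$ then lies between two positive constants. Here and below the constants depend only on $\mu$. For a balanced current, $E$ takes the same value $E_0>0$ for $x\le-2$ and for $x\ge1$.

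On $[-2,-1]$ we have $|\phi''|\le(1+\mu)|\phi|$. By Gronwall's inequality, $|Y|^2$ is comparable to $E_0$ throughout this interval. The interpolation inequality $\int|\phi'|^2\le C_0\int(|\phi|^2+|\phi''|^2)$ then gives $\int_{-2}^{-1}n\,dx\ge C_1E_0$ with $C_1>0$. Since $J(0)=J_+=-J_-$, the flux balance implies
\begin{equation}
\label{lower}
2|J(0)|\ge C_1E_0 .
\end{equation}

We also have $n(\pm1)\le C_2E_0$. Inside the barrier, (\ref{nxx}) gives $n''\ge q^2n$ with $q=\sqrt{2(B-\mu)}$. By the maximum principle $n\le C_2E_0\cosh(qx)/\cosh q$, so $n\le2C_2E_0e^{-q/2}$ for $|x|\le1/2$. There $|\phi''|\le B|\phi|$, and Taylor's formula gives $|\phi'(0)|\le(4+B)\max_{|x|\le1/2}|\phi|$. Therefore
\begin{equation}
|J(0)|\le2C_2(4+B)e^{-q/2}E_0 ,
\end{equation}
which contradicts (\ref{lower}) for large $B$.

Physically, the barrier screens the absorber from the right, so the two sides cannot supply equal fluxes. By Statement~2, the same potential nevertheless supports uncountably many perfectly absorbed currents at this $\mu$.

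\section{Conclusion}
\label{sec:concl}

\begin{table*}
\begin{tabular}{p{5.6cm}p{3.2cm}p{6.2cm}c}
\textbf{potential}&\textbf{range}&\textbf{perfectly absorbed currents}&\textbf{Statement}\\\hline
finite support, any SS with $k_0<0$&small $\rho$&analytic branch under a confined deformation&1\\[1mm]
absorbing, rapidly decaying&every $\mu>0$&uncountably many, no deformation&2\\[1mm]
absorbing, rapidly decaying, even&every $\rho>0$&even and odd, balanced, no deformation&3\\[1mm]
net loss, $(1+|x|)U$ integrable&large $\rho$&balanced, no deformation&4\\[1mm]
absorber next to a high barrier&given $\mu$&none is balanced&5
\end{tabular}
\caption{Summary of the results. Complex conjugation gives their counterparts for emitted currents.}
\label{tbl}
\end{table*}

In a linear medium, perfect absorption requires a specially adjusted potential and occurs at isolated frequencies. We have shown that a defocusing nonlinearity removes both restrictions: any rapidly decaying absorbing potential supports perfectly absorbed currents at every positive chemical potential. For even absorbers the two incident waves can be given any common amplitude, whereas asymmetric absorbers may require unequal waves. Near the linear limit, allowing unequal waves makes every SS of a finitely supported potential continuable by a confined, analytic deformation. The results are collected in Table~\ref{tbl}.

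These are existence results. As in the linear theory, the incident waves must be matched to the absorber, and we do not claim that an arbitrary pair of waves is absorbed. We have not addressed stability; both stable and unstable currents were found numerically in Refs.~\cite{ZKBO,ZK21}. It also remains open whether Statements~2 and~3 hold for potentials with exponential or slower decay.

\begin{thebibliography}{99}

\bibitem{Most09} A. Mostafazadeh, Phys. Rev. Lett. \textbf{102}, 220402 (2009).

\bibitem{Stone} Y. D. Chong, L. Ge, H. Cao, and A. D. Stone, Phys. Rev. Lett. \textbf{105}, 053901 (2010).

\bibitem{Most13} A. Mostafazadeh, Phys. Rev. Lett. \textbf{110}, 260402 (2013).

\bibitem{ZK16} D. A. Zezyulin and V. V. Konotop, Phys. Rev. A \textbf{94}, 043853 (2016).

\bibitem{Mullers} A. M\"ullers, B. Santra, C. Baals, J. Jiang, J. Benary, R. Labouvie, D. A. Zezyulin, V. V. Konotop, and H. Ott, Sci. Adv. \textbf{4}, eaat6539 (2018).

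\bibitem{BKPO} V. A. Brazhnyi, V. V. Konotop, V. M. P\'erez-Garc\'ia, and H. Ott, Phys. Rev. Lett. \textbf{102}, 144101 (2009).

\bibitem{SD} D. Sels and E. Demler, Ann. Phys. (N.Y.) \textbf{412}, 168021 (2020).

\bibitem{KD} M. Kunimi and I. Danshita, Nonequilibrium steady states of Bose-Einstein condensates with a local particle loss in double potential barriers, arXiv:1906.03551.

\bibitem{ZK20delta} D. A. Zezyulin and V. V. Konotop, Asymmetric perfect absorption and lasing of nonlinear waves by a complex $\delta$-potential, arXiv:2009.09681.

\bibitem{ZKBO} D. A. Zezyulin, V. V. Konotop, G. Barontini, and H. Ott, Phys. Rev. Lett. \textbf{109}, 020405 (2012).

\bibitem{ZK20} D. A. Zezyulin and V. V. Konotop, A universal form of complex potentials with spectral singularities, arXiv:1910.06915.

\bibitem{CSH} S. Chandramouli, P. Sprenger, and M. A. Hoefer, Homoclinic and heteroclinic solutions of the nonlinear Schr\"odinger equation with a localized Wadati potential, arXiv:2604.08794.

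\bibitem{measure} Critical velocities for the 1D Gross-Pitaevskii equation with a traveling measure potential, arXiv:2612.21901.

\bibitem{ZK21} D. A. Zezyulin and V. V. Konotop, Perfectly absorbed and emitted currents by complex potentials in nonlinear media, arXiv:2111.06864.

\bibitem{Hakim} V. Hakim, Phys. Rev. E \textbf{55}, 2835 (1997).

\bibitem{LP} P. Leboeuf and N. Pavloff, Phys. Rev. A \textbf{64}, 033602 (2001).

\bibitem{TW} J. C. Turner and M. I. Weinstein, Resonance-induced nonlinear bound states, arXiv:2510.19538.

\bibitem{HM} S. P. Hastings and J. B. McLeod, \emph{Classical Methods in Ordinary Differential Equations} (American Mathematical Society, Providence, 2012).

\bibitem{AZ} G. L. Alfimov and D. A. Zezyulin, Nonlinearity \textbf{20}, 2075 (2007).

\bibitem{Kulpa} W. Kulpa, Amer. Math. Monthly \textbf{104}, 545 (1997).

\end{thebibliography}

\end{document}
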